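\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\mean}[1]{\langle #1 \rangle_r}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
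\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Solutions of first order difference equations]
{A linear bound for the number of meromorphic solutions\\ of first order difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a rational function of degree $d \ge 2$ whose coefficients are arbitrary meromorphic functions. We prove that the equation $f(z+1) = R(z,f(z))$ has fewer than $10^{10} d$ meromorphic solutions of finite order. The order of growth in~$d$ is best possible. The best earlier bound, due to Ingram, requires rational coefficients and is exponential in $d \cdot \deg_z R$.

The proof regards $N$ solutions as an entire curve in the moduli space of stable $N$-pointed rational curves. An Arakelov inequality, in which every node has bounded cost, forces a sequence of heights attached to this curve to grow like a power. The equation allows them to grow only logarithmically.

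We obtain the same bound for $q$-difference equations, and for the periodic horizontal curves of skew products over an automorphism of infinite order, unless the map becomes a product after a base change.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Malmquist~\cite{Mal}, a differential equation $f' = R(z,f)$ with rational~$R$ can have a transcendental meromorphic solution only if it is linear or of Riccati type. All the other equations of this form have finitely many meromorphic solutions. This was proved by Gundersen and Laine~\cite{GL} for polynomial~$R$, and it follows from work of Eremenko~\cite{Ere} in general. Gundersen~\cite[Question~6.1]{Gun} asks whether finiteness persists when the coefficients are allowed to be meromorphic functions.

We consider the corresponding counting problem for the difference equation
\begin{equation} \label{E:main}
  f(z+1) = R(z,f(z)) \,,
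\end{equation}
where $R(z,w)$ is rational of degree~$d$ in~$w$. Here a growth condition cannot be avoided, since $f(z+1) = f(z)^d$ has the solutions $\exp(c\,d^z)$ for all $c \in \C$. The customary condition is that $f$ has finite order. Yanagihara~\cite{Yan} showed that if $d \ge 2$ and the coefficients are rational, then every solution of finite order is rational. Ablowitz, Halburd and Herbst~\cite{AHH} proposed the presence of sufficiently many solutions of finite order as a difference analogue of the Painlev\'e property. For $d = 1$ there can be infinitely many such solutions. For larger~$d$ one is led to the following.

\begin{question} \label{Q:uniform}
  Let $d \ge 2$. Does \eqref{E:main} have only finitely many meromorphic solutions of finite order, whatever its meromorphic coefficients are? Is their number bounded in terms of~$d$ alone?
\end{question}

The closest earlier result is due to Ingram~\cite[Theorem~1]{Ing}. He assumes that the coefficients are rational, with $e = \deg_z R$, and bounds the number of rational solutions by a quantity of size $(d+1)^{(3d+4)e}$. He also asks for refinements of this bound. We know of no earlier bound that is independent of~$e$, and of no earlier finiteness theorem for general meromorphic coefficients. In this paper we answer both parts of Question~\ref{Q:uniform} affirmatively, with a bound of the correct order in~$d$.

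Ingram's proof bounds the degree of a solution by~$3e$ and then applies B\'ezout's theorem to its coefficients, so that $e$ enters from the start. Another approach comes from the study of preperiodic points~\cite{Ben,Bak}. There one applies the product formula to the differences of many preperiodic points and finds that they meet each other much less often than arbitrary points would. The resulting bounds depend on the number of places at which the map degenerates. In our situation this number is not controlled, and it may be infinite.

We keep an estimate of this second kind, but we play it against a lower bound that holds for any collection of meromorphic functions. When some of the values $f_1(z), \dots, f_n(z)$ come together, the marked sphere breaks up along thin annuli, one for each node of the limiting stable curve. Consider the double cover branched at the marked points. Only the leading Laurent coefficients of its holomorphic differentials on these annuli contribute to the singular part of the derivative of the period matrix. A node therefore costs a bounded amount on one side of Arakelov's inequality, however many points it separates. On the other side, a node that cuts off $j \le n/2$ points contributes an amount comparable to~$j$. So most nodes cut off few points. This holds for all subcollections at once, and it follows that the functions must meet often.

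Our main result, in its simplest form, is as follows. We write $T(r,f)$ for the Nevanlinna characteristic.

\begin{theorem}[Corollary~\ref{C:solutions} for the shift] \label{T:intro}
  Let $R(z,w)$ be rational of degree $d \ge 2$ in~$w$, with coefficients meromorphic on~$\C$. Then \eqref{E:main} has fewer than $2^{33} d < 10^{10} d$ meromorphic solutions that satisfy $\log^+ T(r,f) = o(r)$. In particular, it has fewer than $10^{10} d$ solutions of finite order.
\end{theorem}

Nothing is assumed about the size of the coefficients relative to the solutions. The functions $\exp(c\,d^z)$ show that $o(r)$ cannot be replaced by~$O(r)$. For rational solutions we obtain the following.

\begin{theorem}[Corollary~\ref{C:rational} and Example~\ref{X:lower}] \label{T:intro-rational}
  Let $B(d)$ be the supremum of the number of solutions $f \in \C(z)$ of~\eqref{E:main}, taken over all $R \in \C(z,w)$ of degree $d \ge 2$ in~$w$. Then
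  \[ 3d - 1 \le B(d) < 10^{10} d \,. \]
\end{theorem}

The proof of Theorem~\ref{T:intro} has four steps. Suppose that $N$ solutions are given.
\begin{enumerate}[1.]\addtolength{\itemsep}{1mm}
  \item We prove a second main theorem for entire curves in~$\Mbar_{0,n}$, in which each boundary divisor is charged at most a constant that is independent of~$n$ (Proposition~\ref{P:SMT}).
  \item We attach to the solutions a normalized height~$\eta(k)$ for each $k \le N$, defined by the binary forms of degree~$k-1$. The equation implies $\eta(dk) \le \eta(d) + \eta(k)$ (Proposition~\ref{P:subadditive}).
  \item We average the result of Step~1 over all $n$-element sets of solutions. This shows that $\eta(k)$ grows at least like~$k^{1/4}$ (Lemmas \ref{L:compare} and~\ref{L:growth}).
  \item Steps 2 and~3 contradict each other when $N/d$ is large (Proposition~\ref{P:numerical}).
\end{enumerate}

Notation is set up in Section~\ref{S:notation}. Section~\ref{S:periods} collects the facts on degenerating hyperelliptic curves that are used in Section~\ref{S:SMT} to carry out Step~1. Section~\ref{S:heights} introduces the heights. The elementary estimates behind Steps 3 and~4 are in Section~\ref{S:subsets}. Section~\ref{S:main} assembles the proof, treating $q$-difference equations at the same time. The applications to rational solutions and to periodic curves are in Section~\ref{S:rational}.

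\section{Notation} \label{S:notation}

The field of meromorphic functions on~$\C$ is denoted by~$\calM$. We identify $\PP^1(\calM)$ with the set of holomorphic maps $\C \to \PP^1$, so the constant~$\infty$ is admitted as a solution. For $r \ge 1$, the mean of a function~$v$ over the circle $|z| = r$ is written~$\mean{v}$. Implied constants may depend on everything except the radius or the point that is varying.

Let $G \colon \C \to \PP^m$ be holomorphic, and let $A_G(t)$ be the Fubini--Study area of~$G$ on $|z| \le t$, normalized so that a line has area~$1$. We use the characteristic
\[ T(r,G) = \int_1^r A_G(t)\,\frac{dt}{t} \,. \]
It is nondecreasing in~$r$, and it is $\gg \log r$ for large~$r$ unless $G$ is constant. If $\tilde G$ is a vector of entire functions without common zeros that represents~$G$, then $T(r,G) = \mean{\log \|\tilde G\|} + O(1)$. For these and the other standard facts of Nevanlinna theory, see~\cite{NW}.

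For $n \ge 4$, let $\Mbar_{0,n}$ be the moduli space of stable $n$-pointed curves of genus zero. A \emph{split} is an unordered partition of $\{1,\dots,n\}$ into two parts with at least two elements each. We name a split by a part~$J$ with $|J| \le n/2$, and we write $j = |J|$. We need the following properties of~$\Mbar_{0,n}$; see~\cite{Kee}.
\begin{enumerate}[({M}1)]\addtolength{\itemsep}{1mm}
  \item It is smooth and projective. Its boundary is a simple normal crossings divisor whose components~$\Delta_J$ are indexed by the splits. The components through a given point correspond to the edges of the dual tree of that point.
  \item Let $S \subset \{1,\dots,n\}$ with $|S| \ge 4$. Under the map that forgets the points outside~$S$, the boundary divisor of a split of~$S$ pulls back to the sum of the~$\Delta_J$ such that $J$ induces that split.
  \item Represent the marked points by vectors in~$\C^2$, and let $[ii']$ be the determinant of the $i$-th and the $i'$-th vector. For a loopless multigraph~$\Gamma$ on $\{1,\dots,n\}$, let $[\Gamma]$ be the product of these determinants over the edges (defined up to sign). Let $e_J(\Gamma)$ be the number of edges with both ends in~$J$. If $\Gamma$ and~$\Gamma'$ are regular of the same degree, then $[\Gamma]/[\Gamma']$ is a rational function on~$\Mbar_{0,n}$ with divisor $\sum_J (e_J(\Gamma) - e_J(\Gamma'))\Delta_J$.
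\end{enumerate}
To see (M3), note that near a general point of~$\Delta_J$ the points indexed by~$J$ approach each other at the rate of a local equation of~$\Delta_J$, while the others stay apart.

Fix Weil functions $\lambda_J = -\log\|1_{\Delta_J}\| \ge 0$ by choosing smooth metrics on the bundles $\calO(\Delta_J)$. A tuple $\bff = (f_1,\dots,f_n)$ of distinct elements of~$\PP^1(\calM)$ defines a holomorphic map $F \colon \C \to \Mbar_{0,n}$ whose image is not contained in the boundary. It is constant exactly when all cross-ratios of the~$f_i$ are constant. We set
\[ m_J(r) = \mean{\lambda_J \circ F} \,, \qquad
   \calN_J(r) = \int_1^r \deg\bigl(F^*\Delta_J|_{|z| \le t}\bigr)\,\frac{dt}{t} \,, \qquad
   T_J(r) = m_J(r) + \calN_J(r) \,,
\]
and we write $\overline{\calN}_J(r)$ for the counting function without multiplicities. All these functions are nonnegative. Finally, let $T(r) = \sum_J T_J(r)$.

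By the first main theorem, a morphism $\Theta \colon \Mbar_{0,n} \to \PP^m$ with $\Theta^*\calO(1) \cong \calO(\sum_J a_J \Delta_J)$ satisfies $T(r,\Theta \circ F) = \sum_J a_J T_J(r) + O(1)$. Similarly, (M2) expresses the functions~$T_J$ of a subtuple of~$\bff$, up to~$O(1)$, as sums of those of~$\bff$. Subtuples of length~$4$ show that $T(r)$ is comparable, up to~$O(1)$, with the sum of the characteristics of all cross-ratios. Hence for nonconstant~$F$ and large~$r$,
\begin{equation} \label{E:Tsize}
  \log r \ll T(r) \ll \sum_i T(r,f_i) \,.
\end{equation}

\section{Hyperelliptic periods near the boundary} \label{S:periods}

In this section and the next, $n = 2g+2 \ge 6$ is even. A point of~$M_{0,n}$ determines a hyperelliptic curve $w^2 = f(x)$ of genus~$g$, branched at the marked points. Its period matrix~$\tau$ is locally a holomorphic function on~$M_{0,n}$, defined up to the action of the symplectic group. We put $Y = \Imm \tau$. If $\omega_1, \dots, \omega_g$ are the normalized differentials, then the Hodge norm on the determinant of the Hodge bundle is given by $\|\omega_1 \wedge \dots \wedge \omega_g\|^2 = \det Y$.

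The expression
\[ \Lambda = \disc(f)^g \Bigl(\frac{dx}{w} \wedge \frac{x\,dx}{w} \wedge \dots \wedge \frac{x^{g-1}\,dx}{w}\Bigr)^{\otimes(8g+4)} \]
does not depend on the equation chosen, and it vanishes nowhere on~$M_{0,n}$. So
\[ L = \frac{1}{4g+2} \log \|\Lambda\| \]
is a well-defined function on~$M_{0,n}$, and $L - \log\det Y$ is locally pluriharmonic. For a split~$J$, let $\varepsilon_j \in \{0,1\}$ be the parity of~$j$, and put
\[ \gamma_J = \frac{1}{4}\Bigl(\frac{j(n-j)}{n-1} - \varepsilon_j\Bigr) \,. \]

Let $P \in \Mbar_{0,n}$, and let $\Delta_{J_1}, \dots, \Delta_{J_e}$ be the boundary components through~$P$. Choose coordinates $t_1, \dots, t_{n-3}$ centered at~$P$ such that $\Delta_{J_a} = \{t_a = 0\}$. We call an index $a \le e$ \emph{odd} or \emph{even} according to the parity of~$|J_a|$. Put $u_a = t_a^{1/2}$ for the odd indices, and $u_a = t_a$ for all other $a \le n-3$. The next lemma restates classical results in these coordinates.

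\begin{lemma} \label{L:periods}
  On a small polydisk around~$P$, the period matrix can be chosen so that the following hold.
  \begin{enumerate}[\upshape(1)]\addtolength{\itemsep}{1mm}
    \item There are $v_a \in \Z^g$ and a matrix~$\tau_0$, holomorphic in $u = (u_1,\dots,u_{n-3})$, such that
          \[ \tau = \frac{1}{\pi i} \sum_{a \text{ even}} (\log t_a)\, v_a v_a^\tp + \tau_0(u) \,. \]
          Moreover, $Y^{-1}$ is bounded.
    \item If $a$ is odd, then $\partial \tau_0/\partial u_a$ has rank at most~$2$ at every point of $\{u_a = 0\}$.
    \item $L = \log\det Y + \sum_{a \le e} \gamma_{J_a} \log|t_a| + O(1)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Over the $u$-polydisk the hyperelliptic curves extend to the family of admissible double covers~\cite[\S 4]{HM}. If $a$ is odd, then above the $a$-th node of the rational curve there is a single separating node, with smoothing parameter~$u_a$. If $a$ is even, there are two nodes with smoothing parameter~$t_a$, and their vanishing cycles are homologous up to sign. Choose a symplectic basis such that the vanishing cycles lie in the span of the $A$-cycles.

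  We use the standard description of the periods of a degenerating family of nodal curves; see \cite[Chapter~III]{Fay} and~\cite{HN}. The normalized differentials extend to a frame of the Hodge bundle. A node with smoothing parameter~$s$ and vanishing cycle~$v$ contributes $(2\pi i)^{-1}(\log s)\, v v^\tp$ to~$\tau$, and the remainder is holomorphic. This gives the formula in~(1). On the common kernel of the~$v_a^\tp$, the form $\Imm \tau_0(0)$ comes from the period matrix of the normalization of the central fiber, so it is positive definite there. Hence $Y$ is bounded below near~$P$.

  By continuity, it suffices to prove~(2) at a general point of $\{u_a = 0\}$. The rank in question does not depend on the symplectic basis. It does not depend on the coordinates either: a holomorphic function of~$t$ has zero $u_a$-derivative along $u_a = 0$, so a change of the coordinates~$t$ only rescales $\partial/\partial u_a$ there. We may therefore assume that the rational curve is obtained from two fixed marked spheres by the gluing $x x' = t_a$. Its double cover is then obtained from two fixed curves by the gluing $x^{1/2} x'^{1/2} = u_a$ at two Weierstrass points. By the first order formula for a separating node (see \cite[Chapter~III]{Fay}, as corrected in~\cite{Yam}), the derivative of~$\tau$ at $u_a = 0$ is a multiple of
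  \[ \begin{pmatrix} 0 & v v'^\tp \\ v' v^\tp & 0 \end{pmatrix} \,, \]
  where $v$ and~$v'$ list the values of the normalized differentials of the two curves at these points. This matrix has rank at most~$2$.

  Part~(3) is the formula of Cornalba and Harris~\cite[Proposition~4.7]{CH}; we verify the coefficients. It is enough to find the order of~$\Lambda$ at a general point of~$\Delta_J$. There $f$ has $j$ roots that tend to~$0$ and to each other at the rate of the local equation~$t$. So $\disc(f)$ has order $j(j-1)$, and the differentials $t^{\max\{0,\,j/2-b\}} x^{b-1}\,dx/w$ for $1 \le b \le g$ form a frame of the Hodge bundle. The exponents of~$t$ in this frame add up to $(j(j-2) + \varepsilon_j)/8$. The order of~$\Lambda$, divided by $4g+2 = 2(n-1)$, is therefore
  \[ \frac{(n-2)\,j(j-1)}{4(n-1)} - \frac{j(j-2) + \varepsilon_j}{4} = \gamma_J \,. \qedhere \]
\end{proof}

Parts (1) and~(3) and the compactness of~$\Mbar_{0,n}$ give, uniformly on~$M_{0,n}$,
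\begin{equation} \label{E:Lbounds}
  -O(1) \le L + \sum_J \gamma_J \lambda_J \le O\Bigl(\log\Bigl(2 + \sum_J \lambda_J\Bigr)\Bigr) \,.
\end{equation}

\section{A second main theorem for configurations of points} \label{S:SMT}

The following inequality is of Arakelov type. For families over an algebraic curve, such inequalities are known with the singular fibers weighted by their local monodromy; see \cite{Pet,JZ}. An Arakelov inequality in Nevanlinna theory was proved by Brotbek and Brunebarbe~\cite{BB}, with each singular fiber weighted by the rank of the whole local system. We need the weight to be the number of nodes, so we give a proof, which follows the same curvature method. The statement can also be viewed as an analogue of Hirzebruch's inequality for line arrangements~\cite{Hir}.

\begin{proposition} \label{P:SMT}
  Let $n \ge 6$ be even, and let $f_1, \dots, f_n \in \PP^1(\calM)$ be distinct. Then, for all~$r$ outside a set of finite measure,
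  \[ \sum_J \gamma_J T_J(r) \le \sum_J \overline{\calN}_J(r) + O\bigl(\log(2 + T(r))\bigr) \,. \]
  In particular, for these~$r$,
  \begin{equation} \label{E:SMT}
    \sum_J \Bigl(\frac{j(n-j)}{n-1} - 5\Bigr) T_J(r) \le O\bigl(\log(2 + T(r))\bigr) \,.
  \end{equation}
\end{proposition}

We may assume that $F$ is not constant. Let $Z \subset \C$ be the discrete set of points that $F$ maps to the boundary. We regard $\tau$, $Y$ and~$L$ as functions on $\C \setminus Z$. Let $\rho$ be the generic rank of $\tau' = d\tau/dz$, and let $s_1 \ge \dots \ge s_g \ge 0$ be the singular values of $Y^{-1/2} \tau' Y^{-1/2}$. They are invariant under the symplectic group and hence single-valued. Put
\[ \theta = s_1^2 + \dots + s_g^2 \qquad\text{and}\qquad U = \log(s_1 \cdots s_\rho) \,. \]

\begin{lemma} \label{L:curvature}
  On $\C \setminus Z$ we have $\Delta(-L) = \theta$, and $U + L$ is subharmonic.
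\end{lemma}

\begin{proof}
  We work locally and can replace $L$ by $\log\det Y$. Since $\partial Y = \tau'/(2i)$ and $\partial\bar\partial Y = 0$, we have
  \[ \Delta(-\log\det Y) = 4 \tr(Y^{-1} \partial Y\, Y^{-1} \bar\partial Y)
       = \tr(Y^{-1} \tau' Y^{-1} \overline{\tau'}) = \theta \,. \]

  The function~$U$ tends to~$-\infty$ at the isolated points where the rank of~$\tau'$ is less than~$\rho$. So it suffices to prove the second claim near a point where the rank is~$\rho$. Choose an invertible holomorphic matrix~$W$ whose last $g-\rho$ columns form a basis~$K$ of $\ker\tau'$. Then $W^\tp \tau' W$ consists of an invertible holomorphic $\rho \times \rho$ block~$Q$ and zeros. Equip $\C^g$ with the Hermitian form $v^\tp Y \bar v$, and let $G = K^\tp Y \bar K$.

  The numbers $s_1, \dots, s_\rho$ are the singular values of the bilinear form that $\tau'$ induces on $\C^g/\ker\tau'$, with respect to the quotient metric. In this quotient the first $\rho$ columns of~$W$ have Gram determinant $|\det W|^2 \det Y/\det G$. Therefore
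  \[ U + \log\det Y = \log|\det Q| - 2\log|\det W| + \log\det G \,. \]
  The first two terms on the right are harmonic. From $\tau' K = 0$ we obtain
  \[ \partial G = K'^\tp Y \bar K \,, \qquad \bar\partial G = K^\tp Y \overline{K'} \,, \qquad
     \partial\bar\partial G = K'^\tp Y \overline{K'} \,. \]
  Hence $\partial\bar\partial G - \partial G\, G^{-1} \bar\partial G$ is the Gram matrix of the components of the columns of~$K'$ that are orthogonal to $\ker\tau'$. It is positive semidefinite, and so
  \[ \partial\bar\partial \log\det G
       = \tr\bigl(G^{-1}(\partial\bar\partial G - \partial G\, G^{-1} \bar\partial G)\bigr) \ge 0 \,. \qedhere \]
\end{proof}

The next lemma is the point at which each node receives a bounded cost.

\begin{lemma} \label{L:pole}
  Let $z_0 \in Z$, and let $e(z_0)$ be the number of boundary components through~$F(z_0)$. Then $U \le -e(z_0) \log|z - z_0| + O(1)$ near~$z_0$.
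\end{lemma}

\begin{proof}
  Assume $z_0 = 0$ and apply Lemma~\ref{L:periods} with $P = F(0)$. For $a \le e(z_0)$ we have $t_a = O(|z|)$ and $t_a'/t_a = O(|z|^{-1})$. An even index thus contributes to~$\tau'$ a matrix of rank at most~$1$ and norm $O(|z|^{-1})$, plus a bounded matrix.

  For an odd index, write $\partial\tau_0/\partial u_a = M_a + O(|u_a|)$, where $M_a$ is obtained by setting $u_a = 0$. Then $M_a$ is bounded and has rank at most~$2$. We have $u_a' = u_a t_a'/(2t_a) = O(|z|^{-1/2})$ and $u_a u_a' = O(1)$. So an odd index contributes two matrices of rank at most~$1$ and norm $O(|z|^{-1/2})$, plus a bounded matrix. The remaining coordinates contribute bounded matrices.

  Now expand a $\rho \times \rho$ minor of~$\tau'$ multilinearly in its rows. A summand of rank one can occur at most once in a nonzero term. So all these minors are $O(|z|^{-e(z_0)})$. Since $Y^{-1}$ is bounded, the same estimate holds for the norm of $\bigwedge^\rho (Y^{-1/2} \tau' Y^{-1/2})$, which is $s_1 \cdots s_\rho$.
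\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:SMT}]
  We use Jensen's formula in the following form. Let $v \not\equiv -\infty$ be subharmonic on $\C \setminus Z$. Suppose that for each $z_0 \in Z$ there is $\nu(z_0) \in \R$ such that $v \le (\nu(z_0) + o(1)) \log|z - z_0|$ as $z \to z_0$. Then $v - \nu(z_0)\log|z - z_0|$ extends subharmonically across~$z_0$, and so
  \begin{equation} \label{E:Jensen}
    \mean{v} \ge \int_1^r \Bigl(\sum_{z_0 \in Z,\ |z_0| \le t} \nu(z_0)
          + \frac{1}{2\pi} \int_{|z| \le t,\ z \notin Z} \Delta v\Bigr) \frac{dt}{t} + O(1) \,.
  \end{equation}
  Let $\gamma(z_0)$ be the multiplicity of $\sum_J \gamma_J F^*\Delta_J$ at~$z_0$. By~\eqref{E:Lbounds}, $L = (\gamma(z_0) + o(1))\log|z - z_0|$ as $z \to z_0$.

  First take $v = -L$ and $\nu = -\gamma$. Put
  \[ A(t) = \frac{1}{2\pi}\int_{|z| \le t} \theta \,, \qquad H(r) = \int_1^r A(t)\,\frac{dt}{t} \,. \]
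  By Lemma~\ref{L:curvature}, \eqref{E:Jensen} and~\eqref{E:Lbounds}, we have $H(r) \le \sum_J \gamma_J T_J(r) + O(1) \ll T(r) + 1$.

  An absolutely continuous nondecreasing function $\psi \ge 3$ satisfies $\psi' \le \psi \log^2 \psi$ outside a set of finite measure. Apply this to $3 + H$ and to $3 + A$, and note that $H'(r) = A(r)/r$ and $A'(r) = r\mean{\theta}$. Outside a set of finite measure we obtain $A \le r(3+H)^2$, and then
  \[ \mean{\theta} \le 2(3+H)^2 \log^2\bigl(2r(3+H)^2\bigr) \,. \]
  Since $T(r) \gg \log r$ and $U \le \frac{g}{2}\log(1+\theta)$, the concavity of the logarithm gives
  \begin{equation} \label{E:Umean}
    \mean{U} \le O\bigl(\log(2 + T(r))\bigr)
  \end{equation}
  outside this set.

  Next take $v = U + L$. By Lemma~\ref{L:pole} we can use $\nu = \gamma - e$, and \eqref{E:Jensen} gives
  \[ \sum_J \gamma_J \calN_J(r) - \sum_J \overline{\calN}_J(r) \le \mean{U} + \mean{L} + O(1) \,. \]
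  By~\eqref{E:Lbounds} and concavity, $\mean{L} \le -\sum_J \gamma_J m_J(r) + O(\log(2 + T(r)))$. Together with~\eqref{E:Umean}, this proves the first inequality. The second follows from $\varepsilon_j \le 1$ and $\overline{\calN}_J \le T_J$.
\end{proof}

\section{Heights attached to binary forms} \label{S:heights}

From now on $N \ge 6$ is the total number of functions, and splits refer to $\{1,\dots,N\}$. We define heights that behave well under rational maps, and we express them in terms of the~$T_J$.

For $2 \le k \le N$, let $\calP_k$ be the polytope of probability distributions $w = (w_I)$ on the $k$-element subsets $I \subset \{1,\dots,N\}$ such that $\sum_{I \ni i} w_I = k/N$ for every~$i$. It contains the uniform distribution~$w^0$. Fix a positive multiple~$D$ of~$N$ such that, for every~$k$, the distribution~$w^0$ and all vertices of~$\calP_k$ become integral after multiplication by~$D$.

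Let $A$ be a $k \times N$ matrix over~$\calM$ whose maximal minors $p_I(A)$ are all nonzero. The monomials
\begin{equation} \label{E:monomials}
  \prod_I p_I(A)^{D w_I} \,, \qquad w \in \calP_k \text{ with } Dw \text{ integral,}
\end{equation}
define a holomorphic map~$\Theta_A$ from~$\C$ to a projective space. We set $h(r,A) = T(r,\Theta_A)/D$. This height does not change if we multiply $A$ on the left by an element of~$\GL_k(\calM)$, scale its columns by elements of~$\calM^\times$, or permute its columns.

\begin{lemma} \label{L:tensor}
  Let $A$ and~$B$ be matrices over~$\calM$ of sizes $k \times N$ and $l \times N$, where $kl \le N$. Let $C$ be the $kl \times N$ matrix whose $i$-th column is the tensor product of the $i$-th columns of $A$ and~$B$. If all maximal minors of $A$, $B$ and~$C$ are nonzero, then
  \[ h(r,C) \le l\,h(r,A) + k\,h(r,B) + O(1) \,. \]
\end{lemma}

\begin{proof}
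  We first treat complex matrices with nonzero maximal minors. For these put $u(A) = \max_{w \in \calP_k} \sum_I w_I \log|p_I(A)|$. Then $D\,u(A)$ is the logarithm of the largest absolute value of the monomials~\eqref{E:monomials}. We claim that
  \begin{equation} \label{E:pointwise}
    u(C) \le l\,u(A) + k\,u(B) + \log\,(kl)! \,.
  \end{equation}
  Both sides change by the same amount if we scale columns of $A$ or~$B$, or multiply $A$ or~$B$ on the left by an invertible matrix. By linear programming duality, there are real numbers~$t_i$ with sum zero such that
  \[ u(A) = \max_I \Bigl(\log|p_I(A)| + \sum_{i \in I} t_i\Bigr) \,. \]
  Scale the $i$-th column of~$A$ by~$\exp(t_i)$. Then multiply $A$ by the inverse of a $k \times k$ submatrix whose determinant has the largest absolute value. Now $u(A) = 0$, and by Cramer's rule all entries of~$A$ have absolute value at most~$1$. Normalize $B$ in the same way. The entries of~$C$ are then bounded by~$1$ and its maximal minors by~$(kl)!$, which proves~\eqref{E:pointwise}.

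  Now let the matrices be meromorphic. Write the vector of monomials of~$A$ as $\chi_A \tilde\Theta_A$, where $\chi_A \in \calM^\times$ and the entries of~$\tilde\Theta_A$ are entire without common zeros. Do the same for $B$ and~$C$, and let $\chi = \chi_C \chi_A^{-l} \chi_B^{-k}$. By~\eqref{E:pointwise}, outside a discrete set we have
  \[ |\chi|\,\|\tilde\Theta_C\| \ll \|\tilde\Theta_A\|^l\,\|\tilde\Theta_B\|^k \,. \]
  So $\chi$ is locally bounded, hence entire, and $\mean{\log|\chi|}$ is bounded below. The lemma follows by taking logarithms and circle means.
\end{proof}

Let $\bff = (f_1,\dots,f_N)$ be a tuple of distinct elements of~$\PP^1(\calM)$, and choose lifts of the~$f_i$ to~$\calM^2$. Let $V_k(\bff)$ be the $k \times N$ matrix whose $i$-th column consists of the monomials of degree $k-1$ in the lift of~$f_i$. Its maximal minors are the Vandermonde determinants $\pm\prod_{i < i' \in I} [ii']$, which are nonzero. We define
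\[ h_k(r,\bff) = h(r,V_k(\bff)) \,. \]

The basis of forms in the next proof is of the kind used by Baker~\cite{Bak} to estimate dynamical Green's functions.

\begin{proposition} \label{P:subadditive}
  Let $R \in \calM(w)$ have degree $d \ge 2$, and assume that the entries of $R(\bff) = (R(f_1),\dots,R(f_N))$ are distinct. If $k \ge 2$ and $dk \le N$, then
  \[ \frac{h_{dk}(r,\bff)}{dk} \le \frac{h_d(r,\bff)}{d} + \frac{h_k(r,R(\bff))}{k} + O(1) \,. \]
\end{proposition}

\begin{proof}
  Write $R = R_0/R_1$ with coprime binary forms of degree~$d$. Consider the $dk$ products of a monomial of degree $d-1$ in the variables with a monomial of degree $k-1$ in $R_0$ and~$R_1$. They are linearly independent over~$\calM$, because $1, w, \dots, w^{d-1}$ is a basis of~$\calM(w)$ over~$\calM(R)$ and $R$ is transcendental over~$\calM$. So they form a basis of the binary forms of degree $dk-1$. The pair $(R_0,R_1)$ sends a lift of~$f_i$ to a lift of~$R(f_i)$. Hence, up to left multiplication by an invertible matrix, $V_{dk}(\bff)$ is the columnwise tensor product of $V_d(\bff)$ and~$V_k(R(\bff))$. Lemma~\ref{L:tensor} gives the claim.
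\end{proof}

The coefficients of~$R$ appear only in the error term~$O(1)$. This is the reason why our bound does not depend on them.

For $2 \le j \le N/2$ we abbreviate
\[ p = \frac{j}{N} \,, \qquad x = \frac{j(N-j)}{N(N-1)} \,, \qquad y = \frac{j(j-1)}{N(N-1)} \,, \]
so that $x + y = p$ and $y = p^2 - x/N$. Let $\beta(t) = \{t\}(1 - \{t\})$, where $\{t\}$ is the fractional part of~$t$. Then $\mu(t) = (t^2 - t + \beta(t))/2$ is the convex piecewise linear function that interpolates $\binom{t}{2}$ at the integers. We put
\begin{equation} \label{E:ck}
  c_k(j) = (k-1)\,y - \frac{2}{k}\,\mu(kp) = x\Bigl(1 - \frac{k}{N}\Bigr) - \frac{\beta(kp)}{k} \,.
\end{equation}
The divisor classes in the next lemma are known from the theory of conformal blocks of level one; see \cite{Fak,Gia}. We compute them directly.

\begin{lemma} \label{L:class}
  For $2 \le k \le N$, we have $\dfrac{2}{k}\,h_k(r,\bff) = \sum_J c_k(j)\,T_J(r) + O(1)$.
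\end{lemma}

\begin{proof}
  The monomial of~$V_k(\bff)$ that belongs to~$w$ is $[\Gamma_w]$, where $\Gamma_w$ is the sum of the complete graphs on the sets~$I$, taken with multiplicities~$Dw_I$. This graph is regular of degree $Dk(k-1)/N$. Under~$w$, the mean of $|I \cap J|$ is~$kp$. So by convexity
  \[ e_J(\Gamma_w) = D \sum_I w_I \binom{|I \cap J|}{2} \ge D\,\mu(kp) \,, \]
  with equality if $|I \cap J|$ takes only the values $\lfloor kp \rfloor$ and~$\lceil kp \rceil$ on the support of~$w$. We also have $e_J(\Gamma_{w^0}) = D\binom{k}{2} y$. By~(M3), the functions $[\Gamma_w]/[\Gamma_{w^0}]$ are therefore global sections of $\calO\bigl(\frac{Dk}{2}\sum_J c_k(j)\Delta_J\bigr)$. It remains to show that these sections have no common zero.

  Given a point of~$\Mbar_{0,N}$, draw its dual tree in the plane. This identifies the markings with $\Z/N\Z$ in such a way that the split of every edge is a cyclic interval. Let $w$ be the average of the point masses at the $N$ translates of the set $\{\lfloor N\nu/k \rfloor : 0 \le \nu < k\}$. Then $w \in \calP_k$, and $Dw$ is integral. Each translate meets an interval of length~$j$ in $\lfloor kp \rfloor$ or~$\lceil kp \rceil$ elements. So the section belonging to~$w$ vanishes along none of the boundary components through the given point. As its divisor is supported on the boundary, it is nonzero at that point.
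\end{proof}

\section{Averaging over subsets} \label{S:subsets}

This section contains no analysis. We strengthen an inequality by applying it to random subsets, as in the probabilistic proof of the crossing number inequality; see~\cite{AZ}.

Fix a split~$J$, and let $p$, $x$, $y$ be as above. For $3 \le n \le N$, let $S$ be a uniformly random $n$-element subset of $\{1,\dots,N\}$, and let $\xi = |S \cap J|$. Define
\[ a_n(j) = \Pr(1 \le \xi \le n-1) \,, \qquad b_n(j) = \Pr(2 \le \xi \le n-2) \,, \qquad
   \Phi_n(j) = x - \frac{a_n(j)}{n} \,. \]
We omit the argument~$j$ while it is fixed.

\begin{lemma} \label{L:identities}
  For $4 \le n \le N$, we have $b_n \ge b_{n-1}$, $\Phi_n > 0$, and
  \begin{gather}
    \Phi_n - \Phi_{n-1} = \frac{b_n}{n(n-1)} \,, \label{E:increment} \\
    \EE\Bigl[\Bigl(\frac{\xi(n-\xi)}{n-1} - 5\Bigr) \mathbf{1}_{2 \le \xi \le n-2}\Bigr] = n\Phi_n - 4b_n \,. \label{E:average}
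  \end{gather}
\end{lemma}

\begin{proof}
  Deleting a random element of~$S$ gives a random subset of size $n-1$. This shows that $b_n \ge b_{n-1}$ and that $a_{n-1} = a_n - (a_n - b_n)/n$, which is~\eqref{E:increment}. We have $\EE[\xi(n-\xi)] = n(n-1)x$. For $n = 3$ this gives $a_3 = 3x$, so $\Phi_3 = 0$. Since $b_4 > 0$, it follows that $\Phi_n > 0$. Finally, $\xi(n-\xi)/(n-1)$ equals~$1$ for $\xi \in \{1, n-1\}$. So the left side of~\eqref{E:average} is $nx - (a_n - b_n) - 5b_n = n\Phi_n - 4b_n$.
\end{proof}

\begin{lemma} \label{L:compare} \strut
  \begin{enumerate}[\upshape(1)]\addtolength{\itemsep}{1mm}
    \item If $3 \le k \le N/2$, then $c_k \ge \Phi_k/2$.
    \item If $2 \le k \le N/5$, then $c_k \le 2\Phi_{5k}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) We show that $c_k \ge (1 - k/N)\Phi_k$. By~\eqref{E:ck}, this amounts to
  \[ \beta(kp) \le \Bigl(1 - \frac{k}{N}\Bigr) a_k \,. \]
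  If $kp \ge 1$, then $a_k \ge 1 - (1-p)^k - p^k \ge 1 - \exp(-1) - 1/8 > 1/2$, and the claim follows from $\beta \le 1/4$.

  Suppose that $kp < 1$. Since $k \ge 3$, we have $\mathbf{1}_{1 \le \xi \le k-1} \ge \xi - \binom{\xi}{2}$. Hence $a_k \ge kp - \binom{k}{2} y \ge kp\,(1 - kp/2)$. Also $k/N \le kp/2$, because $j \ge 2$. Therefore
  \[ \Bigl(1 - \frac{k}{N}\Bigr) a_k \ge kp\Bigl(1 - \frac{kp}{2}\Bigr)^2 \ge kp\,(1 - kp) = \beta(kp) \,. \]

  (2) Let $n = 5k$. If $kp \ge 1$, then $x \ge p/2 \ge 1/(2k)$, so $\Phi_n \ge x - 1/n \ge x/2 \ge c_k/2$.

  Suppose that $kp < 1$. Then $\mu(kp) = 0$, so $c_k = (k-1)y$. From $x = p - y$ and $a_n \le \Pr(\xi \ge 1)$ we get
  \[ n\Phi_n \ge \EE[\max\{\xi - 1, 0\}] - ny \,. \]
  The factorial moments of~$\xi$ give $\EE[\xi(\xi-1)] = n(n-1)y$ and
  \[ \EE[\xi^2(\xi-1)] = n(n-1)y\,\Bigl(2 + (n-2)\frac{j-2}{N-2}\Bigr) \le n(n-1)y\,\Bigl(7 - \frac{2}{k}\Bigr) \,. \]
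  By the Cauchy--Schwarz inequality, $\EE[\max\{\xi-1,0\}] \ge \EE[\xi(\xi-1)]^2/\EE[\xi^2(\xi-1)]$. Thus
  \[ \Phi_n \ge \Bigl(\frac{5k-1}{7 - 2/k} - 1\Bigr) y \ge \frac{k-1}{2}\,y \,, \]
  where the last step is equivalent to $(3k-1)(k-2) \ge 0$.
\end{proof}

Now let $\delta_J \ge 0$ be real numbers, not all zero, indexed by the splits. We write
\[ \Phi(n) = \sum_J \delta_J \Phi_n(j) \,, \qquad b(n) = \sum_J \delta_J b_n(j) \,, \qquad
   \eta(k) = \sum_J \delta_J c_k(j) \,, \]
and we consider the two conditions
\begin{align}
  n\,\Phi(n) &\le 4\,b(n) && \text{for all even $n$ with $6 \le n \le N$,} \label{E:cond1} \\
  \eta(dk) &\le \eta(d) + \eta(k) && \text{for all $k \ge 2$ with $dk \le N$.} \label{E:cond2}
\end{align}

\begin{lemma} \label{L:growth}
  If \eqref{E:cond1} holds, then $\Phi(n)/(n+1)^{1/4}$ is nondecreasing for $6 \le n \le N$.
\end{lemma}

\begin{proof}
  Let $7 \le n \le N$. Both $b$ and~$\Phi$ are nondecreasing, and \eqref{E:cond1} applies to either $n$ or~$n-1$. In both cases $4\,b(n) \ge (n-1)\Phi(n-1)$. By~\eqref{E:increment},
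  \[ \Phi(n) \ge \Bigl(1 + \frac{1}{4n}\Bigr)\Phi(n-1) \ge \Bigl(\frac{n+1}{n}\Bigr)^{1/4}\Phi(n-1) \,. \qedhere \]
\end{proof}

\begin{proposition} \label{P:numerical}
  Let $d \ge 2$. If \eqref{E:cond1} and~\eqref{E:cond2} hold, then $N < 2^{33} d$.
\end{proposition}

\begin{proof}
  Suppose that $N \ge 2^{33} d$. Let $a \ge 1$ be minimal with $d^a \ge 2^{31}$, so that $a \le 31$. Put $k = \lceil 2^{31}/d^{a-1} \rceil$ and $M = k d^a$. Then $2 \le k \le d$ and $2^{31} \le M/d < 2^{32}$. In particular, $5d \le M \le N/2$. We apply Lemma~\ref{L:compare}(1), then \eqref{E:cond2} repeatedly, then Lemma~\ref{L:compare}(2), and finally Lemma~\ref{L:growth}:
  \[ \tfrac{1}{2}\Phi(M) \le \eta(M) \le a\,\eta(d) + \eta(k) \le 2(a+1)\,\Phi(5d)
        \le 2(a+1)\Bigl(\frac{6d}{M}\Bigr)^{1/4}\Phi(M) \,. \]
  Since $\Phi(M) > 0$, this gives $M/d \le 6 \cdot 4^4 (a+1)^4 \le 6 \cdot 2^{28} < 2^{31}$, a contradiction.
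\end{proof}

\begin{remark} \label{R:large-d}
  For large~$d$ one can take $a = 1$ and $k = 6 \cdot 8^4 + 1$. So for $d \ge 25000$, the constant~$2^{33}$ can be replaced by~$50000$, here and in all the results below.
\end{remark}

\section{Bounding the number of solutions} \label{S:main}

We now combine the preceding sections. Let $\varphi(z) = z+1$, or $\varphi(z) = qz$ with $q \in \C \setminus \{0,1\}$.

\begin{definition}
  An element $f \in \PP^1(\calM)$ is \emph{moderate} for~$\varphi$ in each of the following cases.
  \begin{enumerate}[(a)]\addtolength{\itemsep}{1mm}
    \item $\varphi(z) = z+1$ and $\log^+ T(r,f) = o(r)$.
    \item $\varphi(z) = qz$ with $|q| > 1$, and $\log^+ T(r,f) = o(\log r)$; that is, $f$ has order zero.
    \item $\varphi(z) = qz$ with $|q| \le 1$, and $f$ is arbitrary.
  \end{enumerate}
\end{definition}

In view of Section~\ref{S:rational}, we allow the equation to permute the functions.

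\begin{theorem} \label{T:main}
  Let $R \in \calM(w)$ have degree $d \ge 2$. Let $f_1, \dots, f_N \in \PP^1(\calM)$ be distinct and moderate for~$\varphi$, and suppose that
  \[ \{R(f_1), \dots, R(f_N)\} = \{f_1 \circ \varphi, \dots, f_N \circ \varphi\} \,. \]
  If some cross-ratio of the~$f_i$ is not constant, then $N < 2^{33} d$.
\end{theorem}

\begin{proof}
  We may assume that $N \ge 6$. Let $\bff = (f_1,\dots,f_N)$, and let $T_J$ and~$T$ refer to this tuple. Apply Proposition~\ref{P:SMT} to every subtuple of even length at least~$6$. Let $E$ be the union of the exceptional sets, which has finite measure. By~\eqref{E:Tsize}, all the error terms are~$o(T(r))$.

  We first choose suitable radii. Put $r^+ = r+1$, $r^+ = |q|r$ or $r^+ = r$ in cases (a), (b) and~(c), respectively. Every holomorphic $G \colon \C \to \PP^m$ satisfies $A_{G \circ \varphi}(t) \le A_G(t^+)$. Hence, for each $\epsilon > 0$,
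  \begin{equation} \label{E:shift}
    T(r, G \circ \varphi) \le (1+\epsilon)\,T(r^+,G) + O_\epsilon(1) \,.
  \end{equation}
  The function $T^*(r) = \sum_{k=2}^N h_k(r,\bff)$ is nondecreasing. By Lemma~\ref{L:class}, and because $c_2(j) = y > 0$, it is comparable with~$T(r)$ for large~$r$. We claim that there are radii $r_\nu \to \infty$ outside~$E$ such that
  \begin{equation} \label{E:slow}
    T^*(r_\nu^+)/T^*(r_\nu) \longrightarrow 1 \,.
  \end{equation}
  This is trivial in case~(c). In the other cases, if the claim is false, then there is $\epsilon > 0$ such that $T^*(r^+) > (1+\epsilon)T^*(r)$ for all large $r \notin E$. As $E$ has finite measure, there are arbitrarily large~$r_0$ all of whose iterates under $r \mapsto r^+$ avoid~$E$. At the $i$-th iterate, $T^*$ is at least $(1+\epsilon)^i T^*(r_0)$. By~\eqref{E:Tsize}, this is impossible for moderate~$f_i$.

  Passing to a subsequence, we may assume that the limits
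  \[ \delta_J = \lim_{\nu \to \infty} \frac{T_J(r_\nu)}{T(r_\nu)} \]
  exist. They are nonnegative, and their sum is~$1$. We check that they satisfy the hypotheses of Proposition~\ref{P:numerical}.

  Let $n$ be even with $6 \le n \le N$, and let $S \subset \{1,\dots,N\}$ have $n$ elements. A split~$J$ induces a split of~$S$ exactly when $\xi = |S \cap J|$ lies between $2$ and~$n-2$. By~(M2), inequality~\eqref{E:SMT} for the subtuple indexed by~$S$ gives in the limit
  \[ \sum_J \delta_J \Bigl(\frac{\xi(n-\xi)}{n-1} - 5\Bigr)\mathbf{1}_{2 \le \xi \le n-2} \le 0 \,. \]
  Averaging over~$S$ and using~\eqref{E:average}, we obtain~\eqref{E:cond1}.

  By Lemma~\ref{L:class}, the quotient $2h_k(r_\nu,\bff)/(k\,T(r_\nu))$ tends to~$\eta(k)$. All summands of~$T^*$ are nondecreasing, so \eqref{E:slow} implies that $h_k(r_\nu^+,\bff) = h_k(r_\nu,\bff) + o(T(r_\nu))$. The tuple $R(\bff)$ is a permutation of $\bff \circ \varphi$. In particular its entries are distinct, and by~\eqref{E:shift}
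  \[ h_k(r_\nu,R(\bff)) = h_k(r_\nu,\bff \circ \varphi) \le h_k(r_\nu,\bff) + o(T(r_\nu)) \,. \]
  Proposition~\ref{P:subadditive} now gives~\eqref{E:cond2} in the limit. The theorem follows from Proposition~\ref{P:numerical}.
\end{proof}

\begin{corollary} \label{C:solutions}
  Let $R \in \calM(w)$ have degree $d \ge 2$. Then the equation
  \[ f(\varphi(z)) = R(z,f(z)) \]
  has fewer than $2^{33} d$ solutions in~$\PP^1(\calM)$ that are moderate for~$\varphi$.
\end{corollary}

\begin{proof}
  Let $f_1, \dots, f_N$ be distinct moderate solutions. By Theorem~\ref{T:main}, we may assume that all their cross-ratios are constant. Then some $\alpha \in \PGL_2(\calM)$ sends every~$f_i$ to a constant. Let $\alpha^\varphi$ be obtained from~$\alpha$ by composing its coefficients with~$\varphi$. The rational function $\alpha^\varphi \circ R \circ \alpha^{-1}$ has degree~$d$ and fixes each of these $N$ constants. Hence $N \le d+1$.
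\end{proof}

\begin{remark}
  In case~(b), order zero cannot be weakened to finite order, since $f(dz) = f(z)^d$ is solved by $\exp(cz)$ for every $c \in \C$.
\end{remark}

\section{Rational solutions and periodic curves} \label{S:rational}

Rational functions are moderate for every~$\varphi$. Moreover, every M\"obius transformation other than the identity is conjugate to $z+1$ or to some~$qz$. So Corollary~\ref{C:solutions} has the following consequence.

\begin{corollary} \label{C:rational}
  Let $1 \ne \varphi \in \PGL_2(\C)$, and let $R \in \C(z,w)$ have degree $d \ge 2$ in~$w$. Then $f(\varphi(z)) = R(z,f(z))$ has fewer than $2^{33} d$ solutions $f \in \C(z)$.
\end{corollary}

The dependence on~$d$ cannot be improved.

\begin{example} \label{X:lower}
  For $d \ge 2$, let
  \[ R(z,w) = w\,\frac{w^{d-1} + a(z)}{a(z)\,w^{d-1} + 1} \,, \qquad
     a(z) = \frac{z^d - z - 1}{z^d + z^{d-1} - z} \,. \]
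  Since $a \ne 0, \pm 1$, the degree of~$R$ in~$w$ is~$d$. We have $R(z,1) = 1$ and $R(z,z) = z+1$. Furthermore, $R$ commutes with $w \mapsto 1/w$, and with $w \mapsto \zeta w$ whenever $\zeta^{d-1} = 1$. So \eqref{E:main} has the $3d-1$ solutions $0$, $\infty$, $\zeta$, $\zeta z$ and~$\zeta/z$. After a constant M\"obius transformation of the unknown, none of them is~$\infty$. This completes the proof of Theorem~\ref{T:intro-rational}.
\end{example}

The graph of a rational solution is an invariant curve of the skew product
\[ \Psi(z,w) = \bigl(\varphi(z), R(z,w)\bigr) \,. \]
Our method also counts curves of arbitrary degree and period. Call an irreducible curve in $\PP^1 \times \PP^1$ \emph{horizontal} if it dominates the $z$-line. Its \emph{degree} is the degree of the projection to that line.

\begin{theorem} \label{T:curves}
  Let $\varphi(z) = z+1$, or $\varphi(z) = qz$ with $q \in \C^\times$ not a root of unity. Let $R \in \C(z,w)$ have degree $d \ge 2$ in~$w$. Then one of the following holds.
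  \begin{enumerate}[\upshape(1)]\addtolength{\itemsep}{1mm}
    \item The degrees of all horizontal curves that are periodic under~$\Psi$ add up to less than~$2^{33} d$.
    \item After a base change $z = t^m$, with $m = 1$ for the shift, a lift of~$\Psi$ is conjugate under $\PGL_2(\C(t))$ to a product map $(t,w) \mapsto (\tilde\varphi(t), R_0(w))$ with $R_0 \in \C(w)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $K = \C(z)$, and extend $f \mapsto f \circ \varphi$ to an automorphism~$\sigma$ of an algebraic closure~$\bar K$. Horizontal curves correspond to Galois orbits in~$\PP^1(\bar K)$, and $\Psi$ sends the orbit of~$f$ to that of $\sigma^{-1}(R(f))$. If (1) fails, then finitely many cycles of horizontal curves give a Galois stable set $X \subset \PP^1(\bar K)$ with $2^{33} d \le |X| < \infty$. The set~$R(X)$ is Galois stable, is contained in~$\sigma(X)$, and meets every orbit in~$\sigma(X)$. So $R(X) = \sigma(X)$.

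  It follows that $\sigma$ maps the field $K' = K(X)$ into itself, and by comparing degrees, onto itself. The branch points of~$K'/K$ thus form a finite $\varphi$-invariant set, and so they are fixed points of~$\varphi$. For the shift, this forces $K' = K$. For $\varphi(z) = qz$, it forces $K' = \C(t)$ with $t^m = z$, and then $\sigma(t) = \tilde q\,t$ with $\tilde q^m = q$. In both cases $\sigma$ acts on $K' = \C(t)$ through a map~$\tilde\varphi$ to which Theorem~\ref{T:main} applies. Therefore all cross-ratios of~$X$ are constant.

  After conjugating by an element of $\PGL_2(\C(t))$, we may assume that $X \subset \PP^1(\C)$, so that $R$ permutes~$X$. A rational function of degree~$d$ is determined by its values at $2d+1$ points. Hence $R$ agrees with its specialization~$R_0$ at a general value of~$t$, which is~(2).
\end{proof}

We have not tried to optimize the constants, and the bounds in Theorem~\ref{T:intro-rational} remain far apart.

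\begin{question}
  What is the value of~$B(d)$? Is $B(d) = 3d + O(1)$?
\end{question}

\end{document}
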